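\documentclass[12pt]{article}
\usepackage{a4,times,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\car}{{\cal R}}
\newcommand{\cy}{{\cal Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\large\bf Stable Inflation with a Graceful Exit in Chiral $F(\car)$ Supergravity}
\vglue.1in
Claude. Autonomous unpublished manuscript
\vglue.2in
{\Large\bf Abstract}
\end{center}

\noindent We reconsider inflation in $F(\car)$ supergravity, the theory defined by one
holomorphic function of the chiral curvature superfield. The original embedding of Starobinsky
inflation into this theory is known to fail, and the no-go theorems for its no-scale dual exclude
a flat scalar potential for every $F$. We show that the theory nevertheless has stable
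inflationary solutions. We derive an exact mass formula, valid for any $F$, which implies in the
slow-roll limit that a steadily turning trajectory is stable above $\sqrt2$ radians per e-fold and
unstable below. Two models are constructed. The first has exact power-law attractors, including
one with $n_s=0.968$ and $r<0.014$. The second is an explicit small deformation of a cubic
$F$-function. It has an arbitrarily long stage of stable inflation along a logarithmic spiral, an
adjustable red tilt, and a graceful exit to a supersymmetric Minkowski vacuum. We prove that the
same history occurs for some {\it polynomial} $F$. No matter superfields and no corrections to
the K\"ahler potential are used. The $F$-functions are tuned, and the bispectrum is not computed.

\begin{center}{\large\bf CONTENTS}\end{center}
\begin{enumerate}\itemsep0pt
\item Introduction and Motivation
\item Scalar Sector of $F(\car)$ Supergravity
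\item Stability Condition for a Generic $F$-function
\item Exact Inflationary Solutions
\item Cubic Model and its Hilltop
\item Spiral Inflation in $F(\car)$ Supergravity
\item Graceful Exit and Polynomial Models
\item Comparison with Observations
\item Conclusion and Outlook
\end{enumerate}
Appendix A: Leaving the Hilltop

\section{Introduction and Motivation}

An inflaton that belongs to the supergravity multiplet requires no new matter. One of the most
economical actions of this kind is
\be \label{action}
S_F=\int d^4x\,d^2\theta\,{\cal E}\,F(\car)+{\rm H.c.},
\ee
where $\car$ is the chiral curvature superfield of old-minimal supergravity and $F$ is
holomorphic. Its cosmology was reviewed by Ketov \cite{review}. The central claim of that review,
based on work with Starobinsky \cite{ks}, is that a cubic $F$ gives viable $(R+R^2)$ inflation.

That claim did not survive. Ferrara, Kallosh and Van Proeyen \cite{fkv} showed that the leading
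component $X$ of $\car$ propagates once the vector auxiliary field is kept, so that $X$ cannot be
eliminated to produce an $R^2$ term. The failure of Starobinsky inflation in this theory was also
discussed in refs.~\cite{eno,kt}.

The obstruction appears to go beyond a particular model. The theory (\ref{action}) is dual to one
chiral superfield with the no-scale K\"ahler potential. For every superpotential, that system has
no de Sitter minimum \cite{bda}, and its Hessian has an eigenvalue of order $-H^2$ or lower
wherever the potential is positive and has a small gradient \cite{bo,bbd,covi}. Successful models
therefore enlarge the theory. They add a full superspace term, which brings in a second chiral
multiplet \cite{cec,kl,fkv}, or they modify the K\"ahler potential \cite{kt2}. We know of no
stable and nearly scale-invariant inflationary solution of the action (\ref{action}) itself.

In this paper we construct such solutions. A negative eigenvalue of the Hessian does not imply an
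instability when the trajectory turns. We find how fast it has to turn (Sec.~3), and give exact
solutions that do so (Sec.~4). Our main result is a complete cosmological history, from stable
inflation to a Minkowski vacuum, which is realized even by polynomial $F$-functions (Secs.~5--7).
The scalar and tensor spectra can match the data (Sec.~8). We do {\it not} recover an $R^2$ term:
our inflaton is the complex field $X$.

The mechanism is not ours. Inflation on nearly circular orbits in a multivalued potential was
proposed by Yang \cite{yang}, and it was found difficult to sustain with conifold flux potentials
\cite{agk}. Turning attractors with a tachyonic direction were studied in
refs.~\cite{brown,bjork,crs}, and potentials were fitted to prescribed orbits in ref.~\cite{aw}.
Superpotentials with a monodromy appear in helical-phase inflation \cite{helical}, where the
radius is held by a stabilizer field or by a term in the K\"ahler potential. In the supergravity
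models surveyed in ref.~\cite{rare}, rapid turns required a large field-space curvature. Here the
K\"ahler potential is fixed, its curvature is of order one, and holomorphy leaves no freedom to
choose the transverse mass. What has to be shown is that attractors exist under these constraints.

We set $c=\hbar=M_{\rm Pl}=1$ and use the signature $(+,-,-,-)$. Dots denote derivatives with
respect to the number of e-folds $N=\ln a$, and primes denote derivatives of a holomorphic
function with respect to its argument.

\section{Scalar Sector of $F(\car)$ Supergravity}

The superfield Legendre transform $F=-\car\cy+Z(\cy)$ turns eq.~(\ref{action}) into standard
supergravity with the K\"ahler potential $K=-3\ln(\cy+\bar\cy)$ and the superpotential $Z$
\cite{review,fkv}. We write $G=-F$, so that the leading components obey
\be
Y=G'(X),\qquad Z=XY-G(X),\qquad X=Z'(Y),\qquad s\equiv Y+\bar Y .
\ee
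The bosonic Lagrangian in the Einstein frame is
\be \label{pot}
\frac{L}{\sqrt{-g}}=-\frac R2+\frac{3\,\pa_\mu Y\pa^\mu\bar Y}{s^2}-V,\qquad
V=\frac{\bar XG+X\bar G-\frac23 s|X|^2}{s^2}.
\ee
This potential is the one in the Appendix of ref.~\cite{review}. Up to a constant factor, it also
follows from the full component action, eq.~(3.16) of ref.~\cite{fkv}. The theory is regular
where $s>0$ and $G''\neq0$. The replacement
\be \label{scale}
G(X)\to m_*G(X/m_*)
\ee
multiplies $V$ by $m_*^2$ and does not affect the evolution in $N$. We use it only at the end, to
fix the Hubble scale.

Differentiating eq.~(\ref{pot}) yields
\be \label{grad}
s^3\pa_XV=sD-2G''(XD+\bar X\bar D),\qquad D\equiv\tfrac13s\bar X-\bar Z .
\ee
The field-space metric is $d\sigma^2=h|dX|^2$ with $h=6|G''|^2/s^2$, and its Ricci scalar is
$-4/3$. With $\chi=\pa_X\ln h=G'''/G''-2G''/s$, the flat FLRW equations for $V>0$ are
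\be \label{eom}
\ddot X+\chi\dot X^2+(3-\ve)\Big(\dot X+\frac2h\,\pa_{\bar X}\ln V\Big)=0,\qquad
\ve=\frac h2|\dot X|^2,\qquad H^2=\frac V{3-\ve}.
\ee
Here $\ve=-\dot H/H$. The second slow-roll parameter $\eta=\dot\ve/\ve$ and the turn rate
$\omega$, in radians per e-fold, are given by
\be \label{etaom}
\frac\eta2+i\omega=\frac{\ddot X}{\dot X}+\chi\dot X .
\ee
Equation (\ref{eom}) then implies
\be \label{epsV}
\ve_V\equiv\frac{|\nabla V|^2}{2V^2}
=\ve\,\frac{(3-\ve+\eta/2)^2+\omega^2}{(3-\ve)^2}.
\ee
By the {\it slow-roll limit} we mean $\ve,\eta,\dot\eta\to0$ with $\omega$ bounded.

\section{Stability Condition for a Generic $F$-function}

Let $\zeta$ be the curvature perturbation, and let $\sqrt{2\ve}\,B$ be the field perturbation
normal to the trajectory. The standard two-field equations \cite{pert} for the wave number $k$
read
\be \label{pert}
\begin{aligned}
&(\pa_N+3-\ve+\eta)(\dot\zeta-2\omega B)+\frac{k^2}{a^2H^2}\zeta=0,\\
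&\ddot B+(3-\ve+\eta)\dot B+\Big(\frac{k^2}{a^2H^2}+M^2\Big)B+2\omega(\dot\zeta-2\omega B)=0,
\end{aligned}
\ee
where
\be \label{Mdef}
M^2=\frac{V_{\perp\perp}}{H^2}-\frac43\ve+3\omega^2
+\frac\eta2\Big(3-\ve+\frac\eta2\Big)+\frac{\dot\eta}2 .
\ee
Here $V_{\perp\perp}$ is the normal component of the covariant Hessian, and the terms with $\eta$
come from the factor $\sqrt{2\ve}$. At $k=0$ these equations are the linearization of
eq.~(\ref{eom}). The tangential component of the Hessian is fixed by the trajectory, as is seen
by differentiating the equation of motion (cf.\ eq.~(2.13) of ref.~\cite{rare}):
\be \label{VTT}
\frac{V_{\parallel\parallel}}{H^2}=\omega^2+2\ve(3-\ve)
-\frac\eta2\Big(3-5\ve+\frac\eta2\Big)-\frac{\dot\eta}2 .
\ee

The sum $\Delta V=V_{\parallel\parallel}+V_{\perp\perp}$ is constrained by supersymmetry. In terms
of the K\"ahler-covariant derivative ${\cal D}$, let us define
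\be
A_j=\Big(\frac s{\sqrt3}\Big)^je^{K/2}{\cal D}_Y^jZ\quad(j=0,1,2),\qquad
V_1=\frac s{\sqrt3}\,\pa_YV,
\ee
where ${\cal D}_YZ=Z'-3Z/s$ and ${\cal D}^2_YZ=Z''-4Z'/s+6Z/s^2$. Direct differentiation gives
\be \label{ident}
\begin{gathered}
V=|A_1|^2-3|A_0|^2,\qquad V_1=A_2\bar A_1-2A_1\bar A_0,\\
\tfrac12\Delta V=|A_2|^2-\tfrac23|A_1|^2-2|A_0|^2 .
\end{gathered}
\ee
Eliminating $A_2$ reproduces the identity of Covi {\it et al.} \cite{covi} for this K\"ahler
potential,
\be \label{lap}
\frac{\Delta V}V=-\frac43+\Theta,\qquad
\Theta=\frac{2|V_1|^2+8\,\re(\bar V_1A_1\bar A_0)}{V|A_1|^2}.
\ee
For $V>0$ we have $|A_1|^2\geq V$ and $|A_1|>\sqrt3|A_0|$. Since $|V_1|^2=\ve_VV^2$, it follows
that
\be \label{theta}
|\Theta|\leq2\ve_V+8\sqrt{\ve_V/3}\,.
\ee

Combining eqs.~(\ref{Mdef}), (\ref{VTT}) and (\ref{lap}), we arrive at the {\it exact} formula
\be \label{mass}
M^2=2\omega^2-4+3\eta(1-\ve)+\tfrac12\eta^2+\dot\eta+(3-\ve)(\Theta-2\ve).
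\ee
The function $F$ enters only through $\Theta$, which is bounded by eqs.~(\ref{epsV}) and
(\ref{theta}). In the slow-roll limit, $M^2\to2\omega^2-4$ for {\it every} $F$. Similar
ingredients were used by Hetz and Palma \cite{hp} to constrain the sound speed in the presence of
a heavy transverse mode. Our solutions lie in a different regime, where $M^2-4\omega^2<0$.

Suppose that $M^2\leq-\kappa<0$ and $3-\ve+\eta\leq\beta$ on some interval of $N$, and let
$\alpha$ be the positive root of $\alpha^2+\beta\alpha=\kappa$. Take $k=0$ and
$\dot\zeta=2\omega B$. While $b=\dot B/B$ is positive it obeys
$\dot b\geq\kappa-\beta b-b^2$, so the inequality $b\geq\alpha$ is preserved. Hence some
perturbation grows at least as fast as $e^{\alpha N}$. In the slow-roll limit, this applies
whenever $\omega^2$ stays below a constant $\omega_{\max}^2<2$, with
\be
\alpha=\tfrac12\Big(\sqrt{25-8\omega_{\max}^2}-3\Big).
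\ee
A straight trajectory has $\alpha=1$.

Conversely, let the coefficients in eq.~(\ref{pert}) be constant, with $M^2>0$ and
$3-\ve+\eta>0$. At $k=0$ the first equation shows that $\dot\zeta-2\omega B$ decays, and the
second one is then a damped oscillator for $B$. Only a constant $\zeta$ survives, which is a shift
along the trajectory. We call such a solution an attractor. This exponential stability persists
under small, possibly time-dependent, changes of the coefficients.

{\it Thus, in the slow-roll limit, steady inflation in $F(\car)$ supergravity is stable for
$\omega^2>2$ and unstable for $\omega^2<2$.} It remains to show that the stable regime is not
empty.

\section{Exact Inflationary Solutions}

Let us take a superpotential with a complex exponent $p=p_1+ip_2$,
\be \label{Zp}
Z=(Y+1)^{3-p}(Y-1)^p,\qquad {\rm and~set}\qquad \frac{Y-1}{Y+1}=\sqrt u\,e^{i\theta},
\ee
with $0<u<1$. The metric and the potential become
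\be
\begin{gathered}
d\sigma^2=\frac{6\,[(d\sqrt u)^2+u\,d\theta^2]}{(1-u)^2},\qquad
V=\frac83\,e^{-2p_2\theta}\,\frac{u^{p_1-1}Q}{(1-u)^2},\\
Q=|p|^2-u|p-3|^2 .
\end{gathered}
\ee
We look for solutions with constant $u$ and $\dot\theta$. The angular equation reads
$6u\dot\theta/(1-u)^2=2p_2$. The turn rate of such an orbit is
$\omega=\dot\theta(1+u)/(1-u)$. Therefore
\be \label{circ}
\dot\theta=\frac\ve{p_2},\qquad p_2^2=\frac{3u\ve}{(1-u)^2},\qquad
\omega^2=\frac{\ve(1+u)^2}{3u}.
\ee
The radial equation is
\be \label{radial}
p_1-1+\frac{2u}{1-u}-\frac{u|p-3|^2}Q=\frac\ve{3-\ve}\,\frac{1+u}{1-u}.
\ee

Given $0<\ve<1$ and $\omega^2>4\ve/3$, eq.~(\ref{circ}) determines $u\in(0,1)$ and $p_2>0$. As a
function of $p_1$, the quadratic $Q$ has the minimum $3u(\ve-3)/(1-u)<0$, so it has two real
roots. To the right of the larger root $Q$ is positive, and the left-hand side of
eq.~(\ref{radial}) runs from $-\infty$ to $+\infty$. Hence eq.~(\ref{radial}) has a solution $p_1$
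with $V>0$. We obtain an exact solution with $a\propto t^{1/\ve}$ and the prescribed turn rate.

To return to the $F$-function we need $Z''\neq0$ on the orbit. At a given point, choose the phase
of $Z$ so that $A_1>0$. Then eq.~(\ref{ident}) gives
\be
\frac{s^2}3e^{K/2}Z''=A_2+\frac{4A_1}{\sqrt3}+2A_0
=\frac{V_1}{A_1}+\frac{4A_1}{\sqrt3}+4\,\re A_0 .
\ee
Because $A_1-\sqrt3|A_0|\geq V/(2A_1)$, the real part of this expression is at least
$(V/A_1)(2/\sqrt3-\sqrt{\ve_V})$. The Legendre transform is therefore regular whenever
$\ve_V<4/3$, and it defines a holomorphic, in general multivalued, $F$ along the orbit.

For any $\omega^2>2$ and sufficiently small $\ve$, eq.~(\ref{mass}) gives $M^2>0$. So the
threshold of Sec.~3 is sharp. As an example with finite $\ve$, eqs.~(\ref{epsV}), (\ref{theta})
and (\ref{mass}) give
\be \label{example}
\ve=\tfrac1{64},\quad\omega=2:\qquad\ve_V<0.0227,\quad|\Theta|<0.75,\quad1.66<M^2<6.15 .
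\ee
This solution is an exact attractor. However, inflation never ends in this model, and $F$ is not
single-valued. The next three sections remove both defects.

\section{Cubic Model and its Hilltop}

Let us return to the cubic Ansatz of refs.~\cite{review,ks}, but with the opposite sign of the
cubic term,
\be \label{cubic}
G_0(X)=X+\tfrac12(1-3y)X^2+\tfrac13yX^3,\qquad y<0 .
\ee
On the real axis, eqs.~(\ref{pot}) and (\ref{grad}) give $Y=1+(1-3y)X+yX^2$ and
\be \label{real}
\begin{aligned}
V&=\frac{X^2\,[2-(1-3y)X-2yX^2]}{12Y^2},\\
\frac{dV}{dX}&=\frac{X\,[4+(1-3y)X]\,(1-X)(1+3yX)}{12Y^3}.
\end{aligned}
\ee
Since $V$ is invariant under $X\to\bar X$, the point $X=1$ is a critical point in the complex
plane. There we have
\be \label{top}
Y_0=2(1-y),\quad G_0''=1-y,\quad h=\frac38,\quad D_0=\frac{5-3y}6,\quad
V_0=\frac{1-y^2}{6Y_0^3}.
\ee
The Hessian is diagonal. By eq.~(\ref{lap}), the sum of the second derivatives along the real and
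imaginary directions is $-\frac43hV_0=-V_0/2$. The real one equals $-(5-3y)(1+3y)/(12Y_0^3)$.
The two coincide when
\be \label{ycond}
2(5-3y)(1+3y)=1-y^2 .
\ee
We take the negative root,
\be
y=\frac{12-3\sqrt{33}}{17}\approx-0.308,\qquad 1+3y>0 .
\ee
The potential then has an {\it isotropic hilltop},
\be \label{hill}
V=V_0\left[1-\tfrac18|X-1|^2+O(|X-1|^3)\right].
\ee
Near it, eq.~(\ref{eom}) becomes $\ddot\xi+3\dot\xi-2\xi=0$ for $\xi=X-1$. The field rolls away
along straight lines as $e^{\gamma N}$, where
\be
\gamma^2+3\gamma-2=0,\qquad\gamma=\tfrac12(\sqrt{17}-3)\approx0.56 .
\ee
This is fast-roll inflation \cite{fast}, whose spectrum is far too red.

The same model has a suitable vacuum. For any $G$ with $G(0)=0$ and $\re G'(0)>0$,
eq.~(\ref{pot}) gives
\be \label{vac}
V=\frac{|X|^2}{6\,\re G'(0)}+O(|X|^3).
\ee
At $X=0$ both $Z$ and $Z'$ vanish, so this is a supersymmetric Minkowski minimum. For $G_0$, its
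two scalars have the mass squared $2/[9(1-3y)^2]\approx21\,H_0^2$, where $H_0^2=V_0/3$.

Let $X_-\approx-0.483$ be the negative root of $Y$. On the interval $(X_-,1]$ we have $Y>0$ and
$G_0''>0$. By eq.~(\ref{real}), $V$ falls from $+\infty$ to zero on $(X_-,0]$ and rises to $V_0$
on $[0,1]$. The energy density $3H^2$ decreases whenever the field moves. Therefore every real
solution in this interval with $3H^2<V_0$ stays in a compact subinterval and tends to $X=0$.

\section{Spiral Inflation in $F(\car)$ Supergravity}

We now make the field circle the hilltop before it falls. Consider
\be \label{model}
G_\delta(X)=G_0(X)-\frac{1+3y}4\,\delta^3
\left[g\Big(\frac{X-1}\delta\Big)-g\Big(-\frac1\delta\Big)\right],
\ee
where $\delta>0$ is small and $g$ is a holomorphic function, bounded at infinity, to be found
below. The last term ensures that $G_\delta(0)=0$.

Let $X=1+\delta x$, with $x$ in a compact subset of the domain of $g$. The deformation changes
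$G$, $G'$, $G''$ and $G'''$ at the orders $\delta^3$, $\delta^2$, $\delta$ and $1$, respectively.
At the leading order only the change of $G''$ contributes to eq.~(\ref{grad}). Using
eqs.~(\ref{top})--(\ref{hill}), we find
\be
\pa_X\ln V=\delta\left[-\tfrac18\bar x+\tfrac1{16}g''(x)\right]+O(\delta^2).
\ee
Also $h=3/8+O(\delta)$, $\chi=O(1)$ and $\ve=O(\delta^2)$. Hence eq.~(\ref{eom}) takes the form
\be \label{limit}
\ddot x+3\dot x-2x+\overline{g''(x)}=O(\delta).
\ee
The remainder is uniform, together with its derivatives, on compact sets of $(x,\dot x)$. At
$\delta=0$ this equation can be read backwards: an analytic curve $x(N)$ without
self-intersections determines a holomorphic $g''$ in its neighbourhood.

We choose the constants $\lambda$ and $\omega_0$ so that
\be \label{cond}
\lambda>0,\qquad M_0^2\equiv2(\omega_0^2-2+3\lambda+\lambda^2)>0,
\ee
and we put $\mu=\lambda+i\omega_0$. Our curve is
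\be \label{curve}
x_0=-\frac1w\,(1+w^4)^{(\gamma-\mu)/4\gamma},\qquad w=e^{-\gamma N}.
\ee
At large negative $N$ it is the logarithmic spiral $-e^{\mu N}$. At large positive $N$ it is the
straight line $-e^{\gamma N}$, which points towards the vacuum. In terms of $n=w^4/(1+w^4)$, which
obeys $\dot n=-4\gamma n(1-n)$, we have
\be \label{xdot}
\begin{gathered}
\dot x_0/x_0=\gamma(1-n)+\mu n,\\
\ddot x_0+3\dot x_0-2x_0=(\mu-\gamma)\,n\,[3-2\gamma+(\mu+3\gamma)n]\,x_0 .
\end{gathered}
\ee
Thus $x_0$ solves eq.~(\ref{limit}) at $\delta=0$ if $g$ is defined parametrically by
\be \label{gdef}
g''(x_0(w))=(\bar\mu-\gamma)\,n\,[3-2\gamma+(\bar\mu+3\gamma)n]\,
\frac1w\,(1+w^4)^{(\gamma-\bar\mu)/4\gamma}.
\ee

Let us check that this gives a single-valued function. Fix any $N_0>0$ and any
$w_0>e^{\gamma N_0}$. By eq.~(\ref{xdot}), $|x_0|$ is strictly increasing in $N$. Therefore
$1/x_0=-w+O(w^5)$ is injective on the segment $[0,w_0]$, and its derivative does not vanish there.
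By compactness, it is biholomorphic on a thin convex neighbourhood ${\cal W}$ of that segment in
the complex $w$-plane. The right-hand side of eq.~(\ref{gdef}) is holomorphic in ${\cal W}$ and is
$O(w^3)$ at the origin. Since $dx_0/dw=O(w^{-2})$, we can integrate twice from $w=0$. We obtain a
function $g$ that is holomorphic in $x_0({\cal W})$, with
\be \label{decay}
g^{(j)}(x)=O(|x|^{-1-j})\qquad{\rm as}\quad x\to\infty .
\ee
Removing $(-\infty,0]$ from ${\cal W}$ and applying $x_0$ gives a {\it simply connected} domain
$U\subset\mathbb C$. It contains the curve for $N\geq-N_0$, and it contains all sufficiently large
$x$ with $\re x<0$. For small $\delta$, the function $G_\delta$ is thus holomorphic in
$1+\delta U$.

On the spiral, eq.~(\ref{gdef}) reduces to
$g''\approx(\bar\mu^2+3\bar\mu-2)(-x)^{\bar\mu/\mu}$. There the $F$-function is essentially a
cubic polynomial plus one power $(1-\car)^{1+2\lambda/\mu}$.

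Solutions of eq.~(\ref{limit}) depend smoothly on $\delta$. On any fixed interval
$-N_0\leq N\leq N_1$, the exact solution with the initial data of $x_0$ therefore equals
$x_0+O(\delta)$, together with its derivatives. For $N<0$, eqs.~(\ref{eom}), (\ref{etaom}) and
(\ref{mass}) give
\be \label{spiral}
\ve=\tfrac3{16}\delta^2|\mu|^2e^{2\lambda N}(1+\ldots),\quad
\eta=2\lambda+\ldots,\quad\omega=\omega_0+\ldots,\quad M^2=M_0^2+\ldots,
\ee
where the omitted terms are $O(\delta)+O(e^{4\gamma N})$. By Sec.~3, the spiral is an attractor
from $N=-N_0$ until the transition near $N=0$.

This can be checked without eq.~(\ref{mass}). Put $x=x_0+\dot x_0\psi$ on the pure spiral, and
linearize eq.~(\ref{limit}) at $\delta=0$. The result is
\be
\ddot\psi+(3+2\mu)\dot\psi+(\mu^2+3\mu-2)(\psi-\bar\psi)=0 .
\ee
With $\psi=\zeta+iB$, it coincides with eq.~(\ref{pert}) at $k=0$, $\ve=0$, $\eta=2\lambda$ and
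$M^2=M_0^2$.

\section{Graceful Exit and Polynomial Models}

After $N=0$ the field leaves the region $|X-1|=O(\delta)$. It then needs about
$\gamma^{-1}\ln(1/\delta)$ e-folds to move a finite distance from the hilltop. This interval is
not bounded as $\delta\to0$, so the continuity argument of Sec.~6 does not cover it. The required
uniform estimate is proved in Appendix A. It shows that, for all sufficiently small $\delta$, the
solution stays close to the real axis and tends to the vacuum $X=0$. The same holds for all
initial data in a $\delta$-independent neighbourhood of $(x_0,\dot x_0)$ at $N=-N_0$. The field
finally oscillates about the massive minimum (\ref{vac}), so inflation ends and the universe
expands as if filled with matter.

Let us now fix such a $\delta$. By Runge's theorem \cite{rudin}, a holomorphic function in a
simply connected plane domain is a limit of polynomials, uniformly on compact subsets. By Cauchy's
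formula, the derivatives converge too. We apply this to $G_\delta$ in $1+\delta U$, and subtract a
constant from each polynomial so that it vanishes at $X=0$.

Take a compact neighbourhood of the initial data. The corresponding solutions of the $G_\delta$
theory reach the trapping region of Appendix A within a bounded time. Until then they stay in a
compact subset of $1+\delta U$ on which $s>0$ and $G''\neq0$. For a sufficiently good polynomial
approximation, the solutions are arbitrarily close to these, with their derivatives. They obey
eq.~(\ref{spiral}) and enter the same trapping region. By eq.~(\ref{vac}), the vacuum is still
exactly supersymmetric and flat. We have proved our main result:

\medskip
\noindent{\it Let $\lambda$ and $\omega_0$ obey eq.~(\ref{cond}), and let $N_0$ be arbitrarily
large. For every sufficiently small $\delta$, the theory (\ref{action}) with $F=-G_\delta$ has an
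open set of flat FLRW solutions around a solution with the following properties:
\begin{enumerate}\itemsep0pt
\item[(i)] it inflates along the spiral (\ref{spiral}) for $-N_0\leq N<0$;
\item[(ii)] it is an attractor on that interval, apart from a transition whose length in e-folds
does not depend on $N_0$ or $\delta$;
\item[(iii)] it ends in a stable supersymmetric Minkowski vacuum, as do all solutions in the open
set.
\end{enumerate}
There is also a polynomial $F$ with the same properties.}
\medskip

This does not contradict refs.~\cite{bo,bbd,covi}. Along the spiral the Hessian has the trace
$-4H^2$ at the leading order, as they require.

\section{Comparison with Observations}

Current CMB data favour $n_s\approx0.968$ and give $r<0.034$ \cite{data}. Including baryon
acoustic oscillations can raise $n_s$ to about $0.974$ \cite{act}. The scalar amplitude is
$A_s\approx2.1\cdot10^{-9}$ \cite{planck}.

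In the time variable $\ln(aH)$, both of our models lead to eq.~(\ref{pert}) with a constant
friction $2\nu+2$, turn rate $\hat\omega$ and mass $\hat M$. These are
\be
\begin{array}{llll}
\mbox{Sec.~4:}&\nu=\frac12+\frac\ve{1-\ve},&\hat\omega=\frac\omega{1-\ve},&
\hat M=\frac M{1-\ve},\\[4pt]
\mbox{Sec.~6, at leading order:}&\nu=\frac12+\lambda,&\hat\omega=\omega_0,&\hat M=M_0 .
\end{array}
\ee
This system was solved with Bunch--Davies initial conditions by Putti and Roest \cite{pr}, who
extended the case $\nu=1/2$ of ref.~\cite{hmps}. They found that for $\hat M^2>0$ the curvature
perturbation freezes, with $n_s-1=1-2\nu$. Its power exceeds the value without turning by the
factor
\be \label{amp}
{\cal A}=\left|\frac{\Gamma(a_+)\Gamma(a_-)}
{\Gamma(a_++i\hat\omega)\Gamma(a_-+i\hat\omega)}\right|^2,\qquad
a_++a_-=\nu+1,\quad a_+a_-=\frac{\hat M^2}4 .
\ee
For power-law inflation, $r=16\ve/{\cal A}$. Gauss's product for the Gamma function gives
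\be
{\cal A}=\prod_{j=0}^\infty
\frac{(P_j-\hat\omega^2)^2+\hat\omega^2(2j+\nu+1)^2}{P_j^2},\qquad
P_j=j^2+(\nu+1)j+\frac{\hat M^2}4 .
\ee

In the example (\ref{example}) we have $\nu=65/126$, $\hat\omega=128/63$ and $0<P_0<1.6$. The
factor with $j=0$ exceeds $6$, and the one with $j=1$ exceeds $3$. The others exceed $1$, because
$(2j+\nu+1)^2>2P_j$ for $j\geq1$. Thus ${\cal A}>18$, and
\be
n_s=\frac{61}{63}\approx0.968,\qquad r<0.014 .
\ee
No expansion in slow-roll parameters is involved here.

For the spiral model we get
\be \label{obs}
n_s=1-2\lambda,\qquad A_s\simeq\frac{{\cal A}H^2}{8\pi^2\ve_k},\qquad
r\simeq\frac{16\ve_k}{\cal A}=O(\delta^2),
\ee
where $\ve_k$ is eq.~(\ref{spiral}) at horizon crossing. The last two relations hold up to a
factor $1+O(\lambda)$. The two quoted values of $n_s$ correspond to $\lambda=0.016$ and
$\lambda=0.013$. The amplitude is fitted by the rescaling (\ref{scale}). A mode that crosses the
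horizon well before $N=0$ becomes adiabatic, up to a remainder that is exponentially small in the
number of e-folds left on the spiral. The exit amplifies this remainder by at most a
$\delta$-independent factor (Appendix A), so eq.~(\ref{obs}) survives the exit to that accuracy.

For instance, take $\omega_0^2=3$. Then $M_0^2\approx2$ and
${\cal A}\approx\sinh(2\pi\omega_0)/(2\pi\omega_0)\approx2\cdot10^3$. If the pivot scale crosses
the horizon at $N\approx-20$, we find
\be
H\approx5\cdot10^{-6}\,\delta\,M_{\rm Pl},\qquad r\approx2\cdot10^{-3}\,\delta^2 .
\ee
For $\delta=10^{-5}$ this means $H\sim10^8$ GeV, with about $20$ further e-folds spent leaving the
hilltop. These numbers are leading-order estimates, since we have not evaluated the constants in
the $O(\delta)$ terms. Note that $\delta$ is also bounded from below in practice, because the
observed scales must cross the horizon before the spiral ends.

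\section{Conclusion and Outlook}

$\bullet$\quad The purely chiral action (\ref{action}) supports stable inflation. This was the
aim of refs.~\cite{review,ks}. It is achieved here in the complete bosonic theory of
ref.~\cite{fkv}, without the extra multiplet or the K\"ahler corrections introduced later.

$\bullet$\quad The slow-roll obstruction is replaced by a sharp condition on the trajectory,
$\omega^2>2$, which does not depend on $F$. Our solutions also show that rapid-turn inflation is
possible in supergravity with a single chiral superfield and a field-space curvature of order one.

$\bullet$\quad An arbitrarily long spiral stage, a prescribed red tilt, a small tensor amplitude
and a supersymmetric Minkowski vacuum can be realized together, even with a polynomial $F$.

\medskip
Several questions remain open. Our $F$-functions are tuned: the hilltop is made isotropic, and the
deformation is centred on it. The attractors are local, so we do not address the initial
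conditions. Runge's theorem gives no bound on the degree of the polynomial, which we expect to be
large. We have not studied reheating or quantum corrections.

The most important remaining test is non-Gaussianity. Since $M^2-4\omega^2<0$, the perturbations
are transiently unstable near horizon crossing. This is the origin of the large factor ${\cal A}$,
and it is known to enhance the bispectrum \cite{ng}. On the spiral, the leading interactions in
eq.~(\ref{limit}) depend only on $\lambda$ and $\omega_0$. Once $n_s$ is fixed, the bispectrum
therefore has a single free parameter, which the data may restrict. The methods of
ref.~\cite{pinol} appear suitable for this calculation.

\appendix
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix A: Leaving the Hilltop}

Here we prove the exit statement used in Sec.~7. Below, $C$ denotes constants that do not depend
on $\delta$ or on the large number $L$ introduced shortly.

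{\it The trapping region.} By eq.~(\ref{vac}), there are a small disc around $X=0$ and a number
$E_*>0$ with the following property. For every $G$ with $G(0)=0$ that is close enough to $G_0$ on
a fixed larger disc, $X=0$ is the only critical point in the small disc, $V>0$ elsewhere in it,
and $V>2E_*$ on its boundary. The energy density obeys $d(3H^2)/dt=-3H(d\sigma/dt)^2$. Hence a
solution inside the disc with $3H^2<E_*$ cannot leave, and it tends to $X=0$ by LaSalle's
invariance principle. We call this open set of data the trapping region.

{\it The final fall.} Write $\xi=X-1=-\rho e^{i\varphi}$ and $v=\dot\xi/\xi$, so that
$\dot\rho=\rho\,\re v$ and $\dot\varphi=\im v$. Consider the compact set of real data
\be
\Sigma=\{\rho=\rho_0,\ \varphi=0,\ \gamma/2\leq v\leq3\gamma/2\}.
\ee
In the cubic theory these data have $3H^2/V_0=1-(2-v^2)\rho_0^2/16+O(\rho_0^3)$, which is less
than one for small $\rho_0$. By Sec.~5 they all enter the trapping region. By
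eq.~(\ref{decay}), $G_\delta\to G_0$ uniformly near the real segment that they cover. Compactness
and continuous dependence then give a fixed neighbourhood of $\Sigma$ whose solutions are trapped
within a bounded time, for all small $\delta$.

{\it The intermediate stage.} It remains to reach that neighbourhood. Consider the region
\be \label{region}
L\delta\leq\rho\leq\rho_0,\qquad|\varphi|\leq1,\qquad|v-\gamma|\leq\gamma/2 .
\ee
Dividing eq.~(\ref{eom}) by $\xi$ and using eq.~(\ref{hill}), we get
\be \label{veq}
\dot v+(v-\gamma)(v+\gamma+3)=\rho\,J_0(\rho,\varphi,v)+J_1 .
\ee
The smooth function $J_0$ contains the nonlinear terms of the cubic theory. By the symmetry
$X\to\bar X$, it is real when $\varphi=\im v=0$. The term $J_1$ comes from the deformation, whose
$j$-th derivative is $O(\delta^4/\rho^{j+1})$ by eq.~(\ref{decay}). The largest contribution is
the change of $G''$ in eq.~(\ref{grad}), divided by $\xi$. Thus
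\be
|J_0|\leq C,\qquad|\im J_0|\leq C(|\varphi|+|\im v|),\qquad|J_1|\leq C(\delta/\rho)^4 .
\ee
In the region (\ref{region}) we have $\re(v+\gamma+3)\geq3$, and hence
\be \label{vbound}
\frac d{dN}|v-\gamma|\leq-3|v-\gamma|+C\rho+C(\delta/\rho)^4 .
\ee
For small $\rho_0$ and large $L$, the boundary $|v-\gamma|=\gamma/2$ therefore cannot be crossed.
We now fix $\rho_0$. Since $\dot\rho\geq\gamma\rho/2$, we have
\be \label{ints}
\int\rho\,dN\leq\frac{2\rho_0}\gamma,\qquad
\int\Big(\frac\delta\rho\Big)^4dN\leq\frac1{2\gamma L^4}.
\ee
The imaginary part of eq.~(\ref{veq}) has the damping coefficient $2\,\re v+3\geq3$. The quantity
$q=|\varphi|+\frac13|\im v|$ therefore obeys
\be \label{gron}
\dot q\leq C\rho\,q+C(\delta/\rho)^4,\qquad{\rm so~that}\qquad q\leq C(q_{\rm in}+L^{-4})
\ee
by Gr\"onwall's inequality. Here $q_{\rm in}$ is the value at $\rho=L\delta$.

At $|x_0|=L$, the curve (\ref{curve}) has $q=O(L^{-4})$ and $v-\gamma=O(L^{-4})$. We first choose
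$L$ large. We then take $\delta$ small and the initial data at $N=-N_0$ close to those of $x_0$.
By Sec.~6, $q_{\rm in}$ and the initial $|v-\gamma|$ are then as small as we wish. By
eq.~(\ref{gron}), the boundary $|\varphi|=1$ is never reached, and the solution arrives at
$\rho=\rho_0$ in the required neighbourhood of $\Sigma$. This completes the proof.

Two further facts were used in the text. First, eqs.~(\ref{vbound}) and (\ref{ints}) bound
$\int|v-\gamma|\,dN$ uniformly in $\delta$, so this stage lasts $\gamma^{-1}\ln(1/\delta)+O(1)$
e-folds. Second, by eq.~(\ref{veq}) and its derivative, the quantities $\ve$, $\omega$,
$\eta-2\gamma$, $\dot\eta$ and $\Theta$ are all $O(|v-\gamma|+\rho+(\delta/\rho)^4)$. The same
then holds for $M^2$, because $-4+6\gamma+2\gamma^2=0$ in eq.~(\ref{mass}). At $k=0$,
eq.~(\ref{pert}) thus differs from
$\ddot\zeta+(3+2\gamma)\dot\zeta=\ddot B+(3+2\gamma)\dot B=0$ by terms with uniformly integrable
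coefficients. Its solutions therefore grow by at most a $\delta$-independent factor.

\end{document}
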